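\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{para}[lemma]{}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
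\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\ket}{\text{\rm k\'et}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ic}{\mathrm{int}}
\newcommand{\Sh}{\mathbf{Shv}}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\SP}[1]{\cite[Tag #1]{Stacks}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}

\title{Tame cohomology with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merici, R\"ulling and Saito compute the tame cohomology of a pair $(X,\tX)$ from the \'etale cohomology of its admissible blow-ups, provided that the coefficients are local at the residue characteristics. In this article, we prove a formula valid for all sheaves, in which the blow-ups carry boundary divisors and the Kummer \'etale topology. It comes from an equivalence of topoi, and it needs no noetherian hypothesis, base field or resolution of singularities. As applications, we determine when the \'etale formula holds locally, prove an Abhyankar lemma for arbitrary pairs, and give sharp bounds for the tame cohomological dimension of varieties.
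\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth variety and $\tX$ a smooth compactification whose boundary $D$ has simple normal crossings. By Abhyankar's lemma, the tamely ramified coverings of $X$ are the finite Kummer \'etale coverings of the log scheme $(\tX,D)$, see \cite{Ill02}. Without such a compactification, tameness is defined by valuations. This leads to the tame sites of \cite{Hub21} and \cite{HS21}, and to the site $\cX_t$ that Merici, R\"ulling and Saito \cite{MRS} attach to any \emph{pair} $\cX=(X,\tX)$, i.e., to any quasi-compact open immersion $X\hookrightarrow\tX$ of qcqs schemes.

Their main result \cite[Theorems 1 and 7.2]{MRS} is the formula
\[
R\Gamma(\cX_t,F)\simeq\varinjlim_{\tW}R\Gamma(\tW_{\et},F_{\tW}).\tag{1}\label{eq:MRS}
\]
Here $\tW$ runs through the admissible blow-ups of $\tX$, and $F_{\tW}(E)=F(E_X,E)$, where $E_X$ is the preimage of $X$ in $E$. The formula is proved for abelian sheaves subject to the following condition, in which $p_x$ is the characteristic exponent of $k(x)$ and $\Z_{(1)}=\Q$.
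\begin{enumerate}[label=(p)]
\item For all objects $(U,\tU)$ of $\cX_t$, the Zariski sheaf induced by $F$ on $\tU$ has a $\Z_{(p_x)}$-module as its stalk at each $x\in\tU$.
\end{enumerate}
This excludes $\Z$, $\Gm$, and $\Z/\ell$ for a prime $\ell$ different from the characteristic. The condition cannot simply be deleted. For $\cX=(\Gm,\mathbf{P}^1)$ over an algebraically closed field and $F=\Z/\ell$, the covering $x\mapsto x^\ell$ gives a nonzero class in $H^1(\cX_t,F)$, whereas the right hand side of \eqref{eq:MRS} gives $H^1(\mathbf{P}^1,\Z/\ell)=0$.
\medbreak

Our aim is a formula with no condition on $F$. A \emph{log model} $\cW=(\tW,D_1,\dots,D_r)$ of $\cX$ is an admissible blow-up together with finitely many effective Cartier divisors whose union is $\tW\setminus X$. Nothing is required of their singularities or of the way they meet. A log model is an fs log scheme, and $F_{\cW}(T)=F(T_X,T)$ defines a sheaf on its Kummer \'etale site $\cW_{\ket}$. The log models form a cofiltered category.

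\begin{theorem}[Theorem \ref{thm:main}]\label{A}
Let $\cX$ be any pair and $F$ any sheaf of abelian groups on $\cX_t$. There is a natural equivalence
\[
R\Gamma(\cX_t,F)\simeq\varinjlim_{\cW}R\Gamma(\cW_{\ket},F_{\cW}),
\]
where $\cW$ runs through the log models of $\cX$. The same formula computes $H^1$ of any sheaf of groups.
\end{theorem}

The previously known comparisons treat two opposite kinds of coefficients: those local at the residue characteristic, as in \eqref{eq:MRS} and \cite[Proposition 8.5]{Hub21}, and \'etale sheaves of invertible torsion on $X$, as in \cite[Proposition 8.1]{HS21}. Theorem \ref{A} is insensitive to the coefficients because it comes from a statement on topoi. Let $\cX_s\subset\cX_t$ be the \emph{small tame site}, formed by the objects $(U,\tU)$ with $U=\tU_X$ which are tame over $\cX$ at every valuation.

\begin{theorem}[Theorem \ref{thm:topos}]\label{B}
There is an equivalence of topoi
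\[
\Sh(\cX_s)\simeq\bK:=\varprojlim_{\cW}\Sh(\cW_{\ket}).
\]
For the natural morphism $j\colon\Sh(\cX_t)\to\bK$, the functor $j_*$ commutes with all colimits and $j^*$ is fully faithful.
\end{theorem}

In geometric terms, this gives the following.

\begin{theorem}[Corollary \ref{cor:normal} and Theorem \ref{thm:abh}]\label{C}
The tame topology is generated by quasi-modifications, strict \'etale coverings and Kummer coverings $x^n=f$. Every object of $\cX_s$ which is separated over $\tX$ is, up to quasi-modifications, Kummer \'etale over a log model.
\end{theorem}

This is a logarithmic counterpart of Rydh's tame \'etalification theorem \cite{Ryd11}, and the idea of absorbing tame ramification by blow-ups and roots of Cartier divisors is his. He works with sequences of stacky blow-ups, while here all roots are extracted after a single blow-up. For a henselian valuation ring, the agreement of tame and Kummer \'etale coverings is due to Achinger, H\"ubner, Lara and Stix \cite{AHLS}.

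Next we recover \eqref{eq:MRS} and measure its failure in general. Every point $\xi$ of $\bK$ has a tame inertia group $I_\xi$, which acts on the stalk $F_\xi$ of $j_*F$.

\begin{theorem}[Theorem \ref{thm:criterion} and Corollary \ref{cor:constant}]\label{D}
Formula \eqref{eq:MRS} holds \'etale locally on all admissible blow-ups if and only if $H^b(I_\xi,F_\xi)=0$ for all $\xi$ and all $b>0$. This vanishing follows from {\rm(p)}. If $\tX$ is noetherian, $X$ is dense and $F$ is constant with value $\Lambda$, it holds if and only if $\Lambda$ is a $\Z_{(p_x)}$-module for all $x\in\tX\setminus X$.
\end{theorem}

Finally, we bound the cohomology of all torsion sheaves.

\begin{theorem}[Theorem \ref{thm:cd}]\label{E}
Let $\tX$ be of finite type over a field $k$, let $X$ be nonempty of dimension $d$, and let $\ell$ be a prime. Then
\[
\cd_\ell(\cX_t)\le\begin{cases}2d+\cd_\ell(k)&\text{if }\ell\ne\operatorname{char}k,\\ d+\cd_\ell(k)&\text{if }\ell=\operatorname{char}k,\end{cases}
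\]
with equality if $k$ is algebraically closed and $\tX$ is proper.
\end{theorem}

The second inequality also follows from \eqref{eq:MRS}; the first concerns sheaves which violate (p). We prove an analogous bound over $\Z$.
\medbreak

The article is organized as follows.
\begin{enumerate}
\item Sections \ref{sec:1}--\ref{sec:3} recall the tame site and construct $\bK$ and $j$.
\item Section \ref{sec:4} contains the main step: the local rings of $\bK$ are tamely local. A Kummer covering of a log model may be far from normal, but it becomes integrally closed in the limit over all models.
\item Section \ref{sec:5} proves Theorems \ref{A} and \ref{B}. The argument uses neither \eqref{eq:MRS} nor the \v Cech comparison on which its proof in \cite{MRS} rests.
\item Sections \ref{sec:6}--\ref{sec:8} give the applications.
\end{enumerate}

\section{Points of the tame topos}\label{sec:1}

\begin{para}\label{para:val}
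We use the following facts on a valued field $K$ with residue characteristic exponent $p$, see \cite[6.2]{GR03} and \cite[Lemma 2.1]{MRS}. A finite separable extension is \emph{tame} if the extension of strict henselizations has degree prime to $p$. Equivalently, it embeds as a valued field into the \emph{tame closure} of $K$, which is obtained from the strict henselization by adjoining all $n$th roots for all $n$ prime to $p$. Hence, if $L/K$ is tame and $K'/K$ is any extension, both inside one valued field, then $LK'/K'$ is tame. The field $K$ is \emph{tamely closed}, i.e., equal to its tame closure, if and only if its valuation ring is strictly henselian and its value group is divisible by all $n$ prime to $p$.
\end{para}

\begin{para}
Fix a pair $\cX=(X,\tX)$. We recall the definitions of \cite[\S\S1--2]{MRS}. A morphism is \emph{ift} if it is quasi-compact and, on suitable affine opens, integral over a morphism of finite type. The category $\cX_\tau$ consists of the pairs $\cU=(U,\tU)$ over $\cX$ with $U\to X$ \'etale and $\tU\to\tX$ ift, with the usual bound on cardinalities. It has finite limits, computed componentwise, and $\cX_\tau/\cU=\cU_\tau$. A morphism $(f,\tilde f)$ is a \emph{quasi-modification} if $f$ is an isomorphism and $\tilde f$ is separated and universally closed. One example is $\cU^{\ic}\to\cU$, given by the integral closure of $\tU$ in $U$. Another is an \emph{admissible blow-up}, the blow-up of a quasi-coherent ideal of finite type which is trivial on $U$.

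The set $\Spa(\cU)$ consists of the triples $(x,v,\epsilon)$ with $x\in U$, $v$ a valuation of $k(x)$, and $\epsilon\colon\Spec\cO_v\to\tU$ extending $x$. A family $\{\cV_i\to\cU\}$ is a \emph{tame covering} if every point of $\Spa(\cU)$ has a preimage in some $\Spa(\cV_i)$ with tame extension of valued fields. This defines the site $\cX_t$.
\end{para}

\begin{defn}
The \emph{small tame site} $\cX_s$ is the full subcategory of those $\cU\in\cX_\tau$ such that $U=\tU\times_{\tX}X$ and every point of $\Spa(\cU)$ is tame over its image in $\Spa(\cX)$. Its coverings are the tame coverings.
\end{defn}

By \ref{para:val}, $\cX_s$ is stable under finite limits. It is also stable under $\cU\mapsto\cU^{\ic}$. From now on $\gamma$ stands for $t$ or $s$, and $h_{\cU}$ is the sheaf on $\cX_\gamma$ associated with an object $\cU$.

\begin{defn}
A \emph{local pair} is $\cS=(\Spec A,\Spec S)$, where $A$ is a henselian local ring with residue field $K$ and $S=A\times_KV$ for a valuation ring $V$ of $K$. (The map $\Spec A\to\Spec S$ need not be an open immersion.) We put $\cS_0=(\Spec K,\Spec V)$. We call $\cS$ \emph{tamely local} if $(K,V)$ is tamely closed, and a \emph{tame point} if moreover $A=K$. For $\cS$ over $\cX$ we write $\cU(\cS)=\Hom_{\cX}(\cS,\cU)$.
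\end{defn}

The next lemma is essentially the easy implication of \cite[Proposition 5.2]{MRS} together with \cite[Lemma 2.7]{MRS}.

\begin{lemma}\label{lem:points}
\begin{enumerate}
\item For a local pair $\cS$ over $\cX$ and $\cU\in\cX_\tau$, the map $\cU(\cS)\to\cU(\cS_0)$ is bijective.
\item A tamely local pair $\cS$ over $\cX$ defines a point $F\mapsto F_{\cS}$ of $\Sh(\cX_\gamma)$ with $(h_{\cU})_{\cS}=\cU(\cS)$. The tame points form a conservative family.
\item A quasi-modification $\cV\to\cU$ in $\cX_\gamma$ induces an isomorphism $h_{\cV}\to h_{\cU}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For any scheme $Y$ we have $Y(S)=Y(A)\times_{Y(K)}Y(V)$, because an affine open containing the image of the closed point of $\Spec V$ contains all the images in question. Apply this to $\tU$ and $\tX$, and apply Hensel's lemma to $U\to X$.

(2) A morphism from a tame point $(\Spec\Omega,\Spec O)$ to $\cU$ determines a point $(x,v,\epsilon)$ with $\cO_v=O\cap k(x)$, and $\Omega$ contains a tame closure of $(k(x),v)$. Conversely, this tame closure is itself a tame point. Thus a family is a tame covering if and only if it is jointly surjective on all tame points. By (1), the left exact functor $\cU\mapsto\cU(\cS)$ therefore takes coverings to surjective families, so it defines a point. The family of tame points is conservative because it detects coverings \cite[IV, 6.5]{SGA4}.

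(3) The map is bijective on tame points by the valuative criteria.
\end{proof}

\section{Log models}\label{sec:2}

\begin{defn}
A \emph{log model} of $\cX$ is $\cW=(\tW,D_1,\dots,D_r)$, where $\tW\to\tX$ is an admissible blow-up and the $D_i$ are effective Cartier divisors on $\tW$, possibly empty or repeated, whose supports have union $\tW\setminus X$. A morphism $\cW'\to\cW$ consists of an $\tX$-morphism $g\colon\tW'\to\tW$ and a matrix $a\in\N^{r\times r'}$ such that $g^*D_i=\sum_ka_{ik}D'_k$ for all $i$.
\end{defn}

The inclusion $X\subset\tW$ is affine and schematically dense. Hence $g$ is unique if it exists; it is proper, and it is the identity over $X$.

Consider the \'etale sheaf of monoids of pairs $(b,s)$, where $b\in\N^r$ and $s$ generates the ideal of $\sum b_iD_i$, with the map $\alpha(b,s)=s$. We equip $\tW$ with the associated log structure $\cM_{\cW}$, written multiplicatively. A local equation $f_i$ of $D_i$ gives a section $[f_i]=(e_i,f_i)$, and these sections form a chart $\N^r\to\cM_{\cW}$. Thus $\cW$ is an fs log scheme, functorially by $(b,s)\mapsto(ba,g^*s)$.

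We use freely that a composite of admissible blow-ups is an admissible blow-up \SP{080L}. The proof of the following lemma is a variant of Goward's principalization of monomial ideals \cite{Gow05}.

\begin{lemma}\label{lem:signs}
Let $\cW$ be a log model and $c\in\Z^r$. There is a morphism $(g,a)\colon\cW'\to\cW$ such that, with $c'=ca$, we have $D'_i\cap D'_k=\emptyset$ whenever $c'_i>0>c'_k$.
\end{lemma}
\begin{proof}
Call $(i,k)$ \emph{bad} if $c_i>0>c_k$ and $D_i\cap D_k\ne\emptyset$, and call $c_i-c_k$ its weight. Choose a bad $(i,k)$ of maximal weight. Let $g$ be the blow-up of $D_i\cap D_k$, with exceptional divisor $D'_{r+1}$. Put $D'_l=g^*D_l-D'_{r+1}$ for $l\in\{i,k\}$, and $D'_l=g^*D_l$ for the other $l\le r$. Then $c'_l=c_l$ for $l\le r$, and $c'_{r+1}=c_i+c_k$.

Since $D'_i\cap D'_k=\emptyset$, the pair $(i,k)$ is no longer bad, and any new bad pair involves $r+1$. If $(r+1,l)$ is bad, then $(i,l)$ was bad, of strictly larger weight. If $(l,r+1)$ is bad, the same holds for $(l,k)$. So either the maximal weight drops, or it stays the same and is attained less often. The process therefore stops.
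\end{proof}

The next statement may be viewed as a geometric form of the theorem of Effros, Handelman and Shen on dimension groups \cite{EHS80}.

\begin{prop}\label{prop:cofiltered}
The category of log models is cofiltered, and $\cW\mapsto\tW$ is cofinal in the category of admissible blow-ups.
\end{prop}
\begin{proof}
On any admissible blow-up, the complement of $X$ is defined by an ideal of finite type. Blowing it up gives a log model. Two log models are dominated by the blow-up of the product of the two ideals, equipped with the pullbacks of both lists of divisors.

Let $(g,a),(g,a')\colon\cW'\to\cW$ be two morphisms and let $c$ be a row of $a-a'$, so that $\sum c_kD'_k=0$. Apply Lemma \ref{lem:signs} to get $\cW''$ and $c''$. The positive and negative parts of $\sum c''_lD''_l$ are equal and have disjoint supports. Hence $D''_l=\emptyset$ whenever $c''_l\ne0$. Deleting these divisors gives a log model over $\cW''$ on which $c$ becomes zero. Doing this for each row equalizes the two morphisms.

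Cofinality follows from the first paragraph, since there is at most one $\tX$-morphism from $\tW$ to a given admissible blow-up.
\end{proof}

\section{The Kummer \'etale topos of a pair}\label{sec:3}

\begin{para}\label{para:ket}
Let $\cW_{\ket}$ be the site of Kummer \'etale $T\to\cW$ which are quasi-compact and separated over $\tW$, with finite jointly surjective families as coverings. It defines the usual Kummer \'etale topos. We use the same letter for a log scheme and its underlying scheme. We need the following standard facts, see \cite[\S\S1--4]{Ill02} and \cite[\S2]{Nak97}, and \cite{AHLS} for a treatment over general bases.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The site has finite limits and is subcanonical. Its morphisms are Kummer \'etale, hence open and quasi-finite. Base change preserves objects and coverings. An fs fiber product is finite over the fiber product of schemes, and agrees with it where the log structures are trivial, or if one of the two maps is strict.
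\item\label{K2} Let $T'\to T$ be Kummer \'etale and let $\bar y'\mapsto\bar y$ be geometric points. Put $P=(\cM_T/\cO^\times)_{\bar y}$ and $Q=(\cM_{T'}/\cO^\times)_{\bar y'}$. Then $P=Q\cap P^{\gp}$, and $n=[Q^{\gp}:P^{\gp}]$ is finite and invertible at $\bar y$. \'Etale locally, a chart $P$ at $\bar y$ extends to a chart $Q$ at $\bar y'$ such that $T'\to T\otimes_{\Z[P]}\Z[Q]$ is strict \'etale, and
\[
\cO^{sh}_{T',\bar y'}=\cO^{sh}_{T,\bar y}\otimes_{\Z[P]}\Z[Q].
\]
A log geometric point over $\bar y$ has exactly $n$ lifts through $\bar y'$. In particular, a monomorphism in $\cW_{\ket}$ is an open immersion.
\end{enumerate}

Let $E$ be affine and \'etale over $\tW$, and let $n$ be invertible on $E$. Assume that $D_i|_E$ has an equation $f_i$ for $i$ in a set $\Sigma$ and is empty for $i\notin\Sigma$. We call
\[
E_n=\Spec\cO(E)[x_i:i\in\Sigma]/(x_i^n-f_i),
\]
with the chart given by the $x_i$, a \emph{standard object}. It is a $\mu_n^\Sigma$-torsor over $E$ in $\cW_{\ket}$. A $\cW$-morphism $T\to E_n$ of fs log schemes is a $\tW$-morphism $e\colon T\to E$ together with $n$th roots of the $e^*[f_i]$ in $\Gamma(T,\cM_T)$.
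\end{para}

A point $\xi$ of $\Sh(\cW_{\ket})$ induces a point of the \'etale topos of $\tW$, i.e., a geometric point $\bar w$. We call $w\in\tW$ the \emph{center} of $\xi$. Put $p=p_w$ and $\Sigma=\{i\mid w\in D_i\}$, and choose equations $f_i$ at $w$. A \emph{neighborhood} of $\xi$ is an object $T$ with an element of $\xi^*T$. Let $S_{\cW}$ and $M_{\cW}$ be the colimits of $\cO(T)$ and $\cM_T(T)$ over all neighborhoods. We recall their description from \cite[\S4]{Ill02}. We write $\hat\Z'(1)=\varprojlim\mu_n(k(\bar w))$, with $n$ prime to $p$.

\begin{lemma}\label{lem:logpoint}
The standard objects are cofinal among the neighborhoods of $\xi$, and
\[
S_{\cW}=\varinjlim_{(n,p)=1}\cO^{sh}_{\tW,\bar w}[x_i:i\in\Sigma]/(x_i^n-f_i),\qquad M_{\cW}=S_{\cW}^\times\times(\Z_{(p)})_{\ge0}^\Sigma.
\]
In particular, $S_{\cW}$ is strictly henselian and faithfully flat over $\cO^{sh}_{\tW,\bar w}$. For an abelian sheaf $G$ and $I_{\cW}=\Hom(\Z^\Sigma,\hat\Z'(1))$, we have
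\[
\varinjlim_EH^b(E_{\ket},G)=H^b(I_{\cW},G_\xi),
\]
where $E$ runs through the \'etale neighborhoods of $\bar w$.
\end{lemma}
\begin{proof}
The fiber of $\xi^*E_n\to\xi^*E$ over the base point is finite and nonempty, so we can choose base points compatibly in $n$. Let $T$ be a neighborhood. By \ref{K2}, after shrinking $T$ there are $E$ and $n$ such that $T\times_EE_n\to E_n$ is strict \'etale. It is then an \'etale neighborhood of the unique geometric point of $E_n$ over $\bar w$. The strict henselization of $E_n$ at this point is $\varinjlim_E\cO(E_n)$, so there is a pointed section after shrinking $E$. This gives cofinality and the formulas for $S_{\cW}$ and $M_{\cW}$. For the last formula, take the colimit of the Cartan--Leray spectral sequences of the torsors $E_n\to E$. By cofinality, $\varinjlim H^b((E_n)_{\ket},G)$ is $G_\xi$ for $b=0$ and zero for $b>0$.
\end{proof}

\begin{para}\label{para:limit}
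Put $\bK=\varprojlim_{\cW}\Sh(\cW_{\ket})$, with projections $\pi_{\cW}$. The following holds for the limit of any cofiltered system of sites with finite limits and finite coverings, see \cite[VI, 8.2, 8.7 and 9.0]{SGA4}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $\bK$ is the topos of sheaves on $\varinjlim\cW_{\ket}$, whose coverings are those coming from some $\cW_{\ket}$. It is coherent, so it has enough points by Deligne's theorem.
\item\label{L2} If $G=\varinjlim\pi_{\cW}^*G_{\cW}$ for a system of abelian sheaves $G_{\cW}$, and if $T\in\cW_{\ket}$, then
\[
H^i(T,G)=\varinjlim_{\cW'\to\cW}H^i((T\times_{\cW}\cW')_{\ket},G_{\cW'}).
\]
Every sheaf $G$ of sets or groups satisfies $G=\varinjlim\pi_{\cW}^*\pi_{\cW*}G$.
\end{enumerate}
The site $\varinjlim\cW_{\ket}$ is subcanonical, as filtered colimits commute with finite limits.
\end{para}

For $T\in\cW_{\ket}$ we write $\pa{T}=(T_X,T)$. This is an object of $\cX_\tau$, because the log structure is trivial over $X$.

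\begin{lemma}\label{lem:ket-tame}
The pair $\pa{T}$ lies in $\cX_s$, and $\pa{-}$ takes coverings to tame coverings.
\end{lemma}
\begin{proof}
Take a point of $\Spa\pa{T}$ with support $y$, lying over $(x,v,\epsilon)\in\Spa(\cX)$. Extend its valuation ring to a valuation ring $\bar O$ of a separable closure of $k(y)$, and let $O\subset\bar O$ be the tame closure of $\cO_v$. By \ref{K2}, the map $\Spec\bar O\to T$ is given by a local homomorphism $\cO^{sh}_{\tW,\bar w}\otimes_{\Z[P]}\Z[Q]\to\bar O$. The first factor lands in $\cO_v^{sh}$, and $Q$ maps to $n$th roots of elements of $\cO_v^{sh}$, with $n$ invertible in $O$. So the image lies in $O$, and $k(y)/k(x)$ is tame.

Now let $(\Spec\Omega,\Spec O)\to\pa{T}$ be a tame point, and let $T'\to T$ be a morphism in $\cW_{\ket}$ whose image contains the image $\bar y$ of the closed point. Use the notation of \ref{K2}. The homomorphism $\cO^{sh}_{T,\bar y}\to O$ sends $P$ into $\Omega^\times$, since $\Spec\Omega$ lies over $X$. As $\Omega^\times$ is $n$-divisible, $P^{\gp}\to\Omega^\times$ extends to $Q^{\gp}$. The extension maps $Q$ into $O$, because $Q^n\subset P$. Hence the tame point lifts to $\pa{T'}$.
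\end{proof}

\begin{para}
By \ref{K1}, the maps
\[
\pa{\cW}\to\cX,\qquad\pa{T\times_{\cW}\cW'}\to\pa{T},\qquad\pa{T_1\times_TT_2}\to\pa{T_1}\times_{\pa{T}}\pa{T_2}
\]
are quasi-modifications. By Lemmas \ref{lem:points}(3) and \ref{lem:ket-tame}, the assignment $T\mapsto h_{\pa{T}}$ is thus a left exact functor on $\varinjlim\cW_{\ket}$ which preserves coverings. It defines a morphism of topoi
\[
j\colon\Sh(\cX_\gamma)\to\bK,\qquad j^*T=h_{\pa{T}},\qquad(j_*F)(T)=F\pa{T}.
\]
We put $F_{\cW}=\pi_{\cW*}j_*F$.
\end{para}

\section{Fiber functors}\label{sec:4}

In this section we compute the stalks of $j_*$. The rings in the following lemma are the valuative rings of \cite[Chapter 0, 8.7]{FK18}; they are semi-valuation rings in the sense of \cite{Tem11}.

\begin{lemma}\label{lem:ring}
Let $S$ be a local ring, $t$ a nonzerodivisor in its maximal ideal, and $J=\bigcap_nt^nS$. Assume that every element of $S\setminus J$ divides a power of $t$, and that of any two such elements one divides the other. Then $A=S[1/t]$ is local with maximal ideal $J$, the ring $V=S/J$ is a valuation ring of $K=A/J$, and $S=A\times_KV$. If $S$ is henselian, so is $A$.
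\end{lemma}
\begin{proof}
We have $J=tJ$, so $J$ is a proper ideal of $A$. By assumption the elements of $A\setminus J$ are units. The claims on $V$ and $S$ follow, as $K=V[1/t]$. For an ideal $J$ in the Jacobson radical of a ring, being a henselian pair depends only on the non-unital ring $J$, by Gabber's criterion \SP{09XI}. If $S$ is henselian, then $(S,J)$ is a henselian pair, and hence so is $(A,J)$.
\end{proof}

\begin{para}\label{para:stalk}
Let $\xi$ be a point of $\bK$. It induces a point of each $\Sh(\cW_{\ket})$, to which we apply Lemma \ref{lem:logpoint}. Taking colimits over $\cW$, we put
\begin{gather*}
R=\varinjlim\cO_{\tW,w},\qquad R^{sh}=\varinjlim\cO^{sh}_{\tW,\bar w},\qquad S=\varinjlim S_{\cW},\\
N=\varinjlim\cM_{\cW,\bar w},\qquad M=\varinjlim M_{\cW},\qquad\Gamma_\xi=N^{\gp}/(R^{sh})^\times=\varinjlim\Z^\Sigma.
\end{gather*}
The transition maps of rings are local. Indeed, a function $s$ on a neighborhood $T$ becomes a unit exactly when the open subset $T[1/s]$ is a neighborhood, and this condition is unchanged by base change. So $R^{sh}$ is a strict henselization of $R$, and $S$ is strictly henselian.

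Fix a log model and an equation $t$ of $\sum D_i$ at its center, and consider only models over this one. The following properties hold at each level by Lemma \ref{lem:logpoint}, hence in the colimit. The integer $n$ is always prime to $p$.
\begin{enumerate}[label=(\alph*)]
\item\label{a} The monoid $M$ is integral, saturated and $n$-divisible, and $\alpha\colon M\to S$ identifies $\alpha^{-1}(S^\times)$ with $S^\times$.
\item\label{b} The element $t$ is a nonzerodivisor in $R$ and in $S$, and every element of $\alpha(M)$ divides a power of $t$.
\item\label{c} We have $R^{sh}\subset S$, $N\subset M$ and $N^{\gp}\cap S^\times=(R^{sh})^\times$.
\item\label{d} The $R^{sh}$-module $S$ is spanned by $\alpha(M^\circ)$, where $M^\circ=\{m\in M\mid m^n\in N\text{ for some }n\}$.
\end{enumerate}
Put $A=S[1/t]$ and $\cS_\xi=(\Spec A,\Spec S)$, which maps to $\cX$.
\end{para}

\begin{prop}\label{prop:local}
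The pair $\cS_\xi$ is tamely local, and $\alpha\colon M\to S\cap A^\times$ is bijective. If $t$ is not a unit, then the maximal ideal of $A$ is $J=\bigcap t^eS$, and $V_0=R/\bigcap t^eR$ is a valuation ring of a residue field of $X$, with value group $\Gamma_\xi$.
\end{prop}
\begin{proof}
If $t$ is a unit, the center lies in $X$. Then $A=S=\cO^{sh}_{X,\bar w}$ and $M=S^\times$, and we take the trivial valuation. Assume from now on that $t$ is not a unit, and put $J_0=\bigcap t^eR$.

\emph{Step 1: for $m\in M^{\gp}$, one of $m^{\pm1}$ lies in $M$.} On some log model we can write $m^n=u\prod[f_i]^{c_i}$ with $u$ a unit and $c\in\Z^r$. By Lemma \ref{lem:signs}, we may assume that the $c_i$ with $w\in D_i$ are all $\ge0$ or all $\le0$. Then one of $m^{\pm n}$ lies in $M$, which is saturated.

\emph{Step 2: $V_0$ is a valuation ring, and $R\setminus J_0\subset\alpha(N)$.} Let $c_1,c_2\in R$ generate an ideal containing $t^e$. This is already so in some $\cO_{\tW,w}$. Let $D$ be the pullback to $\tW$ of the divisor used to define $t$. By \SP{01PF}, applied on the scheme $eD$, the ideal $(c_1,c_2)$ is the stalk of an ideal of finite type on $\tW$ containing $\cO(-eD)$. Blow it up and add the exceptional divisor to the list. At the new center the ideal is invertible. So it is generated by $c_1$ or by $c_2$, and this generator is an equation of a listed divisor.

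If $c\in R\setminus t^eR$, this applies to $(c,t^e)$, and the generator must be $c$. Hence $c$ divides $t^e$ and lies in $\alpha(N)$. It then also applies to any two elements of $R\setminus J_0$, and we conclude by Lemma \ref{lem:ring}. The generic point of $\Spec V_0$ maps to the same point $x\in X$ on every model, so the fraction field of $V_0$ is $k(x)$.

\emph{Step 3: every element of $R^{sh}$ is congruent modulo $J$ to $0$ or to an element of $\alpha(N)$.} The ring $R^{sh}/J_0R^{sh}$ is a strict henselization of $V_0$. It is therefore a valuation ring with the same value group \SP{0ASK}. Its nonzero elements thus lift to $(R^{sh})^\times\cdot(R\setminus J_0)\subset\alpha(N)$. Finally, $J_0R^{sh}\subset J$.

\emph{Step 4: $S\setminus J=\alpha(M)$.} The inclusion $\supset$ follows from \ref{b}. Let $s\in S\setminus J$. By \ref{d} we can write
\[
s\equiv\sum_{i=1}^kc_i\,\alpha(m_i)\pmod J,\qquad c_i\in R^{sh},\quad m_i\in M^\circ,
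\]
with $k\ge1$ minimal. By Step 3 we can absorb the $c_i$ into the $m_i$, and so assume $c_i=1$. By Step 1 we can renumber so that $m_i=m_1q_i$ with $q_i\in M$.

Suppose that $q_i$ is a unit for some $i>1$. By \ref{c}, some power $q_i^n$ is a unit $u$ of $R^{sh}$. The polynomial $x^n-u$ splits over $R^{sh}$, with roots that are distinct in the residue field. Since $S$ is local, $q_i$ is one of these roots, so $q_i\in R^{sh}$. Then $\alpha(m_1)+\alpha(m_i)=(1+q_i)\alpha(m_1)$ contradicts the minimality of $k$.

Thus $\alpha(q_i)$ lies in the maximal ideal of $S$ for all $i>1$. Moreover $J\subset t\,\alpha(m_1)S$ by \ref{b}. Hence $s$ is $\alpha(m_1)$ times a unit.

\emph{Step 5: conclusion.} By Steps 1 and 4, Lemma \ref{lem:ring} applies to $S$. So $\cS_\xi$ is a local pair, $J$ is the maximal ideal of $A$, and $\alpha(M)=S\cap A^\times$. The valuation ring $V=S/J$ is strictly henselian, and its value group $A^\times/S^\times$ is $n$-divisible by \ref{a}. Hence $\cS_\xi$ is tamely local.

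Suppose $\alpha(m)=\alpha(m')$. By Step 1 we may assume $m=m'q$ with $q\in M$. Then $\alpha(q)=1$ by \ref{b}, and $q=1$ by \ref{a}. So $\alpha$ is injective. Lastly, $\Gamma_\xi$ maps onto the value group of $V_0$ by Step 2. This map is injective, since $\Gamma_\xi$ embeds into $M^{\gp}/S^\times=A^\times/S^\times$ by \ref{c}.
\end{proof}

The limit argument in the next proof is the one of \cite[Lemma 1.3]{MRS}.

\begin{prop}\label{prop:stalk}
For every sheaf of sets $F$ on $\cX_\gamma$, we have $(j_*F)_\xi=F_{\cS_\xi}$.
\end{prop}
\begin{proof}
Let $T_\lambda$ run through the cofiltered system of affine neighborhoods of $\xi$ on all log models. Write $\cT_\lambda=\pa{T_\lambda}^{\ic}=(\Spec B_\lambda,\Spec\tB_\lambda)$. By \ref{L2} and Lemma \ref{lem:points}(3), we have $(j_*F)_\xi=\varinjlim F(\cT_\lambda)$. So it suffices to show that
\[
\varinjlim\Hom(\cT_\lambda,\cU)\to\cU(\cS_\xi)
\]
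is bijective for all $\cU\in\cX_\tau$. We have $\varinjlim B_\lambda=A$. We also have $\varinjlim\tB_\lambda=S$, because $S$ is integrally closed in $A$ by Proposition \ref{prop:local}.

Let $\cS_\xi\to\cU$ be given. As $S$ is local, $\Spec S$ maps into an open $\Spec C\subset\tU$ lying over an open $\Spec C_0\subset\tX$, with $C$ integral over a subalgebra $C_0[c_1,\dots,c_k]$. For $\lambda$ large, $T_\lambda$ lies over $\Spec C_0$. Since $U\cap\Spec C$ is finitely presented over $X$, the map from $\Spec A$ to it descends to some $\Spec B_\lambda$. This gives a $C_0$-algebra map $C\to B_\lambda$. For $\lambda$ large it sends the $c_i$, and hence all of $C$, into the integrally closed subring $\tB_\lambda$. This proves surjectivity.

Now take two maps $\cT_\lambda\to\cU$ which agree on $\cS_\xi$. For $\lambda$ large, both send $\Spec\tB_\lambda$ into $\Spec C$, and they agree on $\Spec B_\lambda$. They are then equal, as $\tB_\lambda\subset B_\lambda$.
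\end{proof}

\section{Computation of tame cohomology}\label{sec:5}

\begin{thm}\label{thm:topos}
For $j\colon\Sh(\cX_\gamma)\to\bK$, the functor $j_*$ commutes with all colimits and $j^*$ is fully faithful. If $\gamma=s$, then $j$ is an equivalence.
\end{thm}
\begin{proof}
Since $\bK$ has enough points, the claim on $j_*$ follows from Proposition \ref{prop:stalk}.

\emph{The unit is an isomorphism.} The standard objects generate $\bK$ by Lemma \ref{lem:logpoint}, so every sheaf is a coequalizer of coproducts of them. It is thus enough to consider $T\to j_*j^*T$ for a standard object $T=E_n$ over $\cW$, at a point $\xi$. By \ref{para:ket}, the stalk of $T$ is
\[
\{(e,(m_i))\mid e\in\Hom_{\tW}(\Spec S,E),\ m_i\in M,\ m_i^n=e^*[f_i]\}.
\]
By Proposition \ref{prop:stalk}, the stalk of $j_*j^*T$ is $\Hom_{\tX}(\Spec S,T)$. There is only one $\tX$-morphism $\Spec S\to\tW$, since $S\subset A$. So this stalk is
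\[
\{(e,(s_i))\mid e\in\Hom_{\tW}(\Spec S,E),\ s_i\in S,\ s_i^n=e^*f_i\}.
\]
The unit is given by $s_i=\alpha(m_i)$. It is bijective, because $e^*f_i\in A^\times$ and $\alpha$ identifies $M$ with $S\cap A^\times$.

\emph{The counit is an isomorphism if $\gamma=s$.} It is enough to consider $j^*j_*h_{\cU}\to h_{\cU}$ for $\cU\in\cX_s$, at a tame point $\cP=(\Spec\Omega,\Spec O)$. Let $\xi$ be the image of $\cP$ in $\bK$. Its neighborhoods are the objects $T$ with an $\tX$-morphism $\Spec O\to T$. We get a local homomorphism $S\to O$, and the stalk of the counit is the induced map $\cU(\cS_\xi)\to\cU(\cP)$.

Put $O'=O[1/t]$. This is a henselian valuation ring of $\Omega$. Let $K'$ be its residue field and $V'\subset K'$ the image of $O$. Then $O=O'\times_{K'}V'$, so $\cP'=(\Spec O',\Spec O)$ is a local pair over $\cS_\xi$. Since $U=\tU_X$, we have
\[
\cU(\cP')=\Hom_{\tX}(\Spec O,\tU)=\cU(\cP).
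\]
The map $A\to O'$ is local. This is clear if $t$ is a unit, and otherwise $J$ maps into the proper ideal $\bigcap t^eO$ of $O'$. So we obtain an extension of valued fields $(K,V)\subset(K',V')$, where $(K,V)$ belongs to $\cS_\xi$.

By Lemma \ref{lem:points}(1), it remains to see that an $\cX$-morphism $(\Spec K',\Spec V')\to\cU$ factors uniquely through $(\Spec K,\Spec V)$. Let $y\in U$ and $x\in X$ be the images of $\Spec K'$. As $\cU\in\cX_s$, the extension $k(y)/k(x)$ is tame, hence so is $k(y)K/K$. Since $K$ is tamely closed, $k(y)\subset K$. Together with $V'\cap K=V$, this gives the unique factorization.
\end{proof}

\begin{thm}\label{thm:main}
For every sheaf of abelian groups $F$ on $\cX_t$, the natural map
\[
\varinjlim_{\cW}R\Gamma(\cW_{\ket},F_{\cW})\to R\Gamma(\cX_t,F)
\]
is an equivalence. For every sheaf of groups $G$ on $\cX_t$, we have $\varinjlim H^1(\cW_{\ket},G_{\cW})=H^1(\cX_t,G)$.
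\end{thm}
\begin{proof}
By Theorem \ref{thm:topos}, $j_*$ preserves epimorphisms, so it is exact on abelian sheaves. Hence $H^i(\cX_t,F)=H^i(\bK,j_*F)$, and we conclude by \ref{L2}.

If $Y$ is a $G$-torsor, then $j_*Y$ covers the final object of $\bK$. So $Y$ is trivialized by $\{\pa{T_i}\}$ for a covering $\{T_i\}$ of some log model. Both sides of the second formula are therefore the colimit of the \v Cech sets $\check H^1(\{T_i\},G_{\cW})$.
\end{proof}

The cohomology of any object $\cU\in\cX_\tau$, tame over $\cX$ or not, is computed by applying the theorem to the pair $\cU$.

\begin{example}
Let $\cO^t(\cU)=\cO(\tU^{\ic})$ be the tame structure sheaf of \cite[Example 2.6]{MRS}, and let $\cO_X^\times(\cU)=\cO(U)^\times$. The stalks of $j_*\cO^{t,\times}$ and $j_*\cO_X^\times$ at $\xi$ are $S^\times$ and $A^\times=M^{\gp}$. Hence \ref{L2} gives
\[
H^i(\cX_t,\cO^{t,\times})=\varinjlim_{\cW}H^i(\cW_{\ket},\Gm),\qquad H^i(\cX_t,\cO_X^\times)=\varinjlim_{\cW}H^i(\cW_{\ket},\cM^{\gp}).
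\]
\end{example}

By a \emph{Kummer covering} of a pair $\cU$ we mean its base change to $\cO_{\tU}[x]/(x^n-f)$, where $n$ is invertible on $\tU$ and $f\in\cO(\tU)$ is invertible on $U$. It is a tame covering.

\begin{cor}\label{cor:normal}
Every tame covering of a pair $\cX$ is refined by a finite tame covering
\[
\cV_k^{\ic}\to\cV_k\to((E^k)_X,E^k)\to(X,\tW)\to\cX,
\]
where $\tW$ is an admissible blow-up, $\{E^k\to\tW\}$ is an \'etale covering, and each $\cV_k$ is obtained by finitely many Kummer coverings.
\end{cor}
\begin{proof}
For each point $\xi$ of $\bK$, the pair $\cS_\xi$ lifts to a member of the covering. By the proof of Proposition \ref{prop:stalk}, so does $\pa{E_n}^{\ic}$ for some standard neighborhood $E_n$ of $\xi$. The corresponding objects $E$ cover the final object of $\bK$. By \ref{L1}, finitely many of them form an \'etale covering after pullback to one log model. Pull back the equations $x_i^n=f_i$ along with them.
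\end{proof}

\section{Abhyankar's lemma for pairs}\label{sec:6}

By Theorem \ref{thm:topos}, an object of $\cX_s$ is locally Kummer \'etale over a log model. To make this global we need a representability criterion. A subobject $G'\subset G$ in a topos is \emph{complemented} if $G=G'\sqcup G''$ for some $G''$.

\begin{lemma}\label{lem:repr}
A quasi-compact sheaf of sets $G$ on $\cW_{\ket}$ with complemented diagonal is representable in $\cW_{\ket}$.
\end{lemma}
\begin{proof}
Let $\xi$ be a point and $g\in G_\xi$. Then $g$ comes from a section over a standard neighborhood $E_n$, and we may assume that $\mu_n$ is constant on $E$. Let $H\subset\mu_n^\Sigma$ be the stabilizer of $g$. After shrinking $E$, the section descends to the quotient $Y=E_n/H$. This quotient is finite Kummer \'etale over $E$, with chart the monoid of $H$-invariant monomials.

The fiber product $Y\times_{G\times E}Y$ is open and closed in $Y\times_EY$. The complement of the diagonal in it is finite Kummer \'etale over $E$. By the choice of $H$, this complement has empty fiber over the base point, so it is empty after shrinking $E$. Then $Y\to G\times E$ is a monomorphism.

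As $G$ is quasi-compact, a finite disjoint union of such data gives an epimorphism $Y\to G$ and a map $Y\to E$, with $E$ strict \'etale over $\cW$, such that $Y\to G\times E$ is a monomorphism. The sheaf $Y_1=Y\times_GY$ is open and closed in $Y\times_{\cW}Y$. The map $Y_1\to Y\times_{\cW}E$ is a monomorphism, hence an open immersion by \ref{K2}. So the first projection $Y_1\to Y$ is strict \'etale, and by symmetry so is the second. It also follows that the map of schemes $Y_1\to Y\times_{\tW}Y$ is a monomorphism. Being finite, it is a closed immersion.

Thus $Y_1$ is a closed \'etale equivalence relation on the scheme $Y$. The quotient $T$ is an algebraic space which is separated and quasi-finite over $\tW$, so it is a scheme \SP{03XX}. The log structure of $Y$ descends along the \'etale covering $Y\to T$. Then $T$ lies in $\cW_{\ket}$ and represents $G$.
\end{proof}

\begin{thm}\label{thm:abh}
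Let $\cU\in\cX_s$ with $\tU\to\tX$ separated. There are a log model $\cW$, an object $T\in\cW_{\ket}$, and quasi-modifications $\cU\leftarrow\cU'\to\pa{T}$ over $\cX$. If $\tU\to\tX$ is universally closed, then $T$ is finite over $\tW$.
\end{thm}
\begin{proof}
We identify $\Sh(\cX_s)$ with $\bK$. By Corollary \ref{cor:normal}, applied to $\cU$, the sheaf $h_{\cU}$ is quasi-compact. So there is an epimorphism $T_0\to h_{\cU}$ with $T_0\in\cW_{\ket}$ for some $\cW$.

Let $Z$ be the complement of the diagonal in $U\times_XU$, and $\tilde Z$ its schematic closure in $\tU\times_{\tX}\tU$. As $\tU$ is separated over $\tX$, evaluation on tame points gives $h_{\cU}\times h_{\cU}=h_{\cU}\sqcup h_{(Z,\tilde Z)}$. Hence $T_0\times_{h_{\cU}}T_0$ is a complemented subobject of $T_0\times T_0$. Such a subobject is given by a map to $\cW\sqcup\cW$. After refining $\cW$, it therefore comes from an open and closed equivalence relation $T_1\subset T_0\times_{\cW}T_0$. By Lemma \ref{lem:repr}, the sheaf $T_0/T_1$ is represented by some $T\in\cW_{\ket}$, and $h_{\cU}\cong h_{\pa{T}}$.

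The functor $\cX_s\to X_{\et}$, $(V,\tilde V)\mapsto V$, is left exact and preserves coverings. So our isomorphism induces an isomorphism $g\colon U\to T_X$. Consider its stalk at a tame point $(\Spec\Omega,\Spec O)$ over $\cX$. We find that an $\Omega$-point of $U$ extends to $\Spec O\to\tU$ over $\tX$ if and only if its image under $g$ extends to $\Spec O\to T$. The same then holds for any valuation ring, by passing to a tame closure.

Let $\tU'$ be the schematic closure of the graph of $g$ in $\tU\times_{\tX}T$. Both projections are separated and ift. They are universally closed by the valuative criterion, which may be tested on the dense open $U$ \SP{0894}. So we can take $\cU'=(U,\tU')$.

As $T\to\tW$ is open, $T_X$ is dense in $T$, and $\tU'\to T$ is surjective. If $\tU\to\tX$ is universally closed, it follows that $T\to\tW$ is proper. It is also quasi-finite, hence finite.
\end{proof}

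In particular, let $U\to X$ be a finite \'etale covering which is tame at all valuations with center on $\tX$. Taking for $\tU$ the integral closure of $\tX$ in $U$, we see that $U$ extends to a finite Kummer \'etale covering of a log model.

\section{Comparison with the \'etale cohomology of blow-ups}\label{sec:7}

\begin{para}\label{para:E}
Put $\bE=\varprojlim_{\cW}\Sh(\tW_{\et})$. For a sheaf $H$ in $\bE$, let $H_{\tW}$ be its direct image on $\tW_{\et}$. We have morphisms $\varepsilon\colon\bK\to\bE$ and $\rho=\varepsilon j\colon\Sh(\cX_t)\to\bE$, and $(\rho_*F)_{\tW}$ is the sheaf $F_{\tW}$ of the introduction. By \ref{L2} and Proposition \ref{prop:cofiltered}, the Leray spectral sequence of $\rho$ reads
\[
E_2^{a,b}=\varinjlim_{\tW}H^a(\tW_{\et},(R^b\rho_*F)_{\tW})\Longrightarrow H^{a+b}(\cX_t,F).\tag{2}\label{eq:ss}
\]
Its row $b=0$ is the right hand side of \eqref{eq:MRS}.

A family of \'etale maps which is a covering in $\bK$ becomes jointly surjective over some log model, so it is a covering in $\bE$. Hence the images of the points $\xi$ of $\bK$ form a conservative family for $\bE$. We write $H_\xi$ for the stalk of $\varepsilon^*H$ and $F_\xi$ for the stalk of $j_*F$. The latter is a discrete module under
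\[
I_\xi=\varprojlim_{\cW}I_{\cW}=\Hom(\Gamma_\xi,\hat\Z'(1)).
\]
This group is trivial if the center of $\xi$ lies in $X$. Otherwise it is the tame inertia group of the valuation ring $V_0$ of Proposition \ref{prop:local}.
\end{para}

The Galois cohomology groups in the next theorem already occur in the proof of \cite[Proposition 7.1]{MRS}.

\begin{thm}\label{thm:criterion}
Let $F$ be a sheaf of abelian groups on $\cX_t$. Then $(R^b\rho_*F)_\xi=H^b(I_\xi,F_\xi)$, and the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every admissible blow-up $\tW$ and every quasi-compact separated \'etale map $E\to\tW$, the natural map
\[
\varinjlim_{\tW'\to\tW}R\Gamma((E\times_{\tW}\tW')_{\et},F_{\tW'})\to R\Gamma((E_X,E)_t,F)
\]
is an equivalence.
\item $H^b(I_\xi,F_\xi)=0$ for all points $\xi$ of $\bK$ and all $b>0$.
\end{enumerate}
Both hold if $F$ satisfies {\rm(p)}.
\end{thm}
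\begin{proof}
Let $E$ run through the \'etale neighborhoods of $\bar w$ on $\tW$. By the exactness of $j_*$, \ref{L2} and Lemma \ref{lem:logpoint},
\[
(R^b\rho_*F)_\xi=\varinjlim_{\cW}\varinjlim_EH^b(E_{\ket},F_{\cW})=\varinjlim_{\cW}H^b(I_{\cW},(F_{\cW})_\xi)=H^b(I_\xi,F_\xi).
\]
Condition (i) says that $\rho_*F\to R\rho_*F$ induces an equivalence on the cohomology of every object of the site of $\bE$. This means that $R^b\rho_*F=0$ for $b>0$, which is (ii).

The group $F_\xi$ is a filtered colimit of Zariski stalks of $F$ on the pairs $\pa{T}$, at points of characteristic exponent $p$. Under (p) it is thus a $\Z_{(p)}$-module. As $I_\xi$ has order prime to $p$, (ii) follows.
\end{proof}

\begin{cor}\label{cor:constant}
Let $\tX$ be noetherian and $X$ dense. The constant sheaf with value $\Lambda$ satisfies {\rm(i)} if and only if $\Lambda$ is a $\Z_{(p_x)}$-module for every $x\in\tX\setminus X$.
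\end{cor}
\begin{proof}
The condition is sufficient, since $I_\xi$ is trivial over $X$. Conversely, let $x\in\tX\setminus X$. There is a discrete valuation ring $O$ with a map $\Spec O\to\tX$ sending the closed point to $x$ and the generic point into $X$ \SP{054F}. Let $\xi$ be the image in $\bK$ of its tame closure. Then $R$ maps to $O$ by a local homomorphism with kernel $\bigcap t^eR$. By Proposition \ref{prop:local}, $\Gamma_\xi$ is a nonzero subgroup of $\Z$, so $I_\xi\cong\prod_{\ell\ne p_x}\Z_\ell$.

This group acts trivially on $\Lambda$. With $n$ prime to $p_x$, we have $H^1(I_\xi,\Lambda)\cong\bigcup_n\Lambda[n]$ and $H^2(I_\xi,\Lambda)\cong\varinjlim_n\Lambda/n$, where $\Lambda/n\to\Lambda/nm$ is multiplication by $m$. If the first group vanishes, these maps are injective. If both vanish, $\Lambda$ is therefore uniquely $n$-divisible for all such $n$.
\end{proof}

\section{Cohomological dimension}\label{sec:8}

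\begin{lemma}\label{lem:support}
Let $\tX$ be noetherian, let $F$ be an $\ell$-primary torsion sheaf on $\cX_t$, and put $H=R^b\rho_*F$. For every log model $\cW$, the stalks of $H_{\tW}$ vanish at all $w$ with $\dim\cO_{\tW,w}<b$.
\end{lemma}
\begin{proof}
Let $\xi$ be a point of $\bK$ whose center $w'$ on $\tW$ is a generization of $w$. If $w'\in X$, then $\Gamma_\xi=0$. Otherwise, by Proposition \ref{prop:local}, $V_0$ dominates a quotient of $\cO_{\tW,w'}$ with the same fraction field. Abhyankar's inequality \cite[Theorem 1]{Abh56} then gives
\[
\dim_{\Q}\Gamma_\xi\otimes\Q\le\dim\cO_{\tW,w'}<b.
\]
In both cases the pro-$\ell$ part of $I_\xi$ is $\Z_\ell^e$ with $e<b$. Hence $H_\xi=0$ by Theorem \ref{thm:criterion}.

Let $W_0$ run through the affine open neighborhoods of $w$. By \ref{L1}, the limit of the topoi $\bK_{/W_0}$ has enough points. Each of them maps to a point $\xi$ as above, so $\varepsilon^*H$ vanishes on this limit. By \ref{L2}, a section of $H$ over an affine \'etale $\tW$-scheme $E$ becomes zero in $\varepsilon^*H$ over $E\times_{\tW}W_0$ for some $W_0$. By \ref{para:E}, it is then zero there as a section of $H$.
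\end{proof}

We use the following bounds from \cite[X, \S\S4--6]{SGA4} for a scheme $Z$ of dimension $m$. If $Z$ is of finite type over a field $k$, then $\cd_\ell(Z_{\et})\le2m+\cd_\ell(k)$, and $\cd_\ell(Z_{\et})\le m+\cd_\ell(k)$ for $\ell=\operatorname{char}k$. If $Z$ is of finite type over $\Z$, and if $\ell$ is odd or $Z(\mathbb{R})=\emptyset$, then $\cd_\ell(Z_{\et})\le2m+1$.

\begin{thm}\label{thm:cd}
Let $X$ be nonempty of dimension $d$, and let $\ell$ be a prime.
\begin{enumerate}
\item Let $\tX$ be of finite type over a field $k$. Then $\cd_\ell(\cX_t)\le2d+\cd_\ell(k)$ if $\ell\ne\operatorname{char}k$, and $\cd_\ell(\cX_t)\le d+\cd_\ell(k)$ if $\ell=\operatorname{char}k$. Both are equalities if $k$ is algebraically closed and $\tX$ is proper.
\item Let $\tX$ be of finite type over $\Z$. If $\ell$ is odd or $\tX(\mathbb{R})=\emptyset$, then $\cd_\ell(\cX_t)\le2d+1$.
\end{enumerate}
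\end{thm}
\begin{proof}
Every log model has dimension $d$, since $X$ is dense in it. Let $F$ be an $\ell$-primary torsion sheaf. Then $(R^b\rho_*F)_{\tW}$ is the filtered union of its constructible subsheaves. By Lemma \ref{lem:support}, each of them is supported on a closed subset of dimension at most $d-b$. Put $c=\cd_\ell(k)$ in case (1) and $c=1$ in case (2). In \eqref{eq:ss}, the term $E_2^{a,b}$ then vanishes unless $b\le d$ and $a\le2(d-b)+c$. This gives the bound $2d+c$. If $\ell=\operatorname{char}k$, only the row $b=0$ is nonzero by Theorem \ref{thm:criterion}, and we get $d+c$.

Now let $k$ be algebraically closed and $\tX$ proper. For an open $X'\subset X$, let $H\in\bE$ be the pullback of the extension by zero of $\F_\ell$ from $X'$, and put $F=\rho^*H$. By Theorem \ref{thm:topos} we have $F_\xi=H_\xi$, which is zero unless $I_\xi$ is trivial. So $R\rho_*F=H$ by Theorem \ref{thm:criterion}, and \ref{L2} gives
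\[
H^i(\cX_t,F)=H^i_c(X',\F_\ell).
\]
If $\ell\ne\operatorname{char}k$, this is nonzero for $X'=X$ and $i=2d$.

If $\ell=\operatorname{char}k$, choose a nonempty affine $X'$ with an \'etale map $f\colon X'_{\mathrm{red}}\to\Gm^d$. By the bounds recalled above, $H^d_c(\Gm^d,-)$ is right exact on $\F_\ell$-sheaves. It kills the cokernel of $f_!\F_\ell\to\F_\ell$, which is supported in dimension less than $d$. So $H^d_c(X',\F_\ell)$ surjects onto $H^d_c(\Gm^d,\F_\ell)$. The latter is $\F_\ell$ by the K\"unneth formula, since $R\Gamma_c(\Gm,\F_\ell)=\F_\ell[-1]$.
\end{proof}

\begin{rmk}
Let $X$ be separated and of finite type over $S=\Spec k$ or $S=\Spec\Z$, and let $\tX$ be a compactification over $S$. By \cite[Theorem 4]{MRS}, a sheaf on the tame site $(X/S)_t$ of \cite{HS21} has the same cohomology as its inverse image on $\cX_t$. The upper bounds of Theorem \ref{thm:cd} therefore also hold for $(X/S)_t$.
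\end{rmk}

\end{document}
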